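# The exact threshold in the Manickam–Miklós–Singhi problem for large k

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $A(n,k)$ be the minimum number of nonnegative $k$-sums among $n$ real numbers with nonnegative total. Let $f(k)$ be the least integer such that $A(n,k)=\binom{n-1}{k-1}$ for all $n\ge f(k)$. Manickam, Miklós and Singhi [1, 2] conjectured that $f(k)\le 4k$.

**Previous results.** Alon, Huang and Sudakov [3] proved $f(k)\le33k^2$, and Pokrovskiy [4] proved $f(k)\le10^{46}k$. In 2026 the bound $f(k)\le 4k$ was proved by Fan and Chen [5], by Iarovikova, Kupavskii and Tian [6], and by Wen and Lv [7]. The papers [5, 7] also show that for $n\ge4k$ the minimum is attained only when the nonnegative sets form a *star*, that is, all $k$-sets containing a fixed element. The best previous bound for large $k$ is $f(k)\le(4-\varepsilon_0)k$, for some absolute constant $\varepsilon_0>0$ [7].

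In the other direction, let $n>3k$, and take three numbers equal to $-(n-3)$ and the rest equal to $3$. This gives exactly $\binom{n-3}{k}$ nonnegative $k$-sums. Hartke and Stolee [8] computed $f(k)$ for $4\le k\le7$. They conjectured that $f(k)/k\to C_0=3.147899\ldots$, the real root of $(C-1)^3=C^2$.

We prove this conjecture and determine $f(k)$ exactly for large $k$.

**Theorem 1.** *There is $k_0$ such that for all $k\ge k_0$ and $n\ge3.145k$,*
$$A(n,k)=\min\left\{\binom{n-1}{k-1},\binom{n-3}{k}\right\}.$$
*When the minimum is attained, the nonnegative $k$-sets form a star or are exactly the $k$-sets avoiding three fixed elements.*

*Consequently, for $k\ge k_0$, $f(k)$ is the least $n>3k$ with*
$$(n-k)(n-k-1)(n-k-2)\ge k(n-1)(n-2).$$
*In particular, $f(k)=C_0k+O(1)$.*

The last part follows from the first. The left side of the displayed inequality divided by the right side equals $\binom{n-3}{k}/\binom{n-1}{k-1}$. This ratio increases with $n$ and crosses $1$ at $C_0k+O(1)$. We do not compute $k_0$. For $n\ge4k$ we quote [5, 7]; our proof for $3.145k\le n\le4k$ does not rely on those results.

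The main step is a sharp inequality for independent variables. A *$p$-sum* is a finite sum $Z=\sum a_i(\xi_i-p)$, where the $a_i$ are real and the $\xi_i$ are independent Bernoulli$(p)$ variables. Put $\|Z\|=\max|a_i|$.

**Theorem 2.** *Let $1/4\le p\le0.318$ and $\mu_*=\min\{p,(1-p)^3\}$. Every $p$-sum satisfies $\mathbb P(Z\ge0)\ge\mu_*$.*

*Moreover, for every $\varepsilon>0$ there is $\eta>0$, independent of $p$ and $Z$, such that $\mathbb P(Z\ge0)<\mu_*+\eta$ implies one of the following:*

(a) *$\mathbb P(Z<0\mid\xi_i=1)\le\varepsilon$ for some $i$;*

(b) *$p>0.299$, and $\mathbb P(Z<0\mid\xi_i=\xi_j=\xi_l=0)\le\varepsilon$ for some distinct $i,j,l$.*

The coefficient vectors $(1)$ and $(-1,-1,-1)$ show that $\mu_*$ is best possible. Milojević and Sudakov [9] conjectured the lower bound $p$ for positive coefficients and $p\le1/3$. Theorem 2 extends the known range from slightly above $1/4$ [7] to $p\le1/C_0=0.31767\ldots$.

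We use the Berry–Esseen theorem with Shevtsova's constant [10]. If $X_i$ are independent and centred with total variance $\sigma^2>0$, then the distribution function of $\sum X_i/\sigma$ differs from the standard normal one, $\Phi$, by at most $0.56\sum\mathbb E|X_i|^3/\sigma^3$.

## 2. Three tools

In Sections 2 and 3 we assume $1/4\le p\le0.318$ and write
$$q=1-p,\qquad r=p/q,\qquad\delta=1-3p.$$
Then $1/3\le r<0.467$, $\delta\ge0.046$, $p(1+r)=r$, and $1.14p<q-p$.

### 2.1 A median inequality

The idea of bounding a probability through the boundary edges of a monotone event was suggested by the work of Vlassis and Thomas [11].

**Lemma 3.**

(i) *If $X_i$ are independent, centred, two-valued, and $|X_i|\le x$, then $\mathbb P(\sum X_i\ge-x)\ge1/2$.*

(ii) *If $0<\rho\le1/2$ and $W$ is a $\rho$-sum with $\|W\|\le c$, then $\mathbb P(W\ge-\rho c)\ge\rho$.*

(iii) *For $0<\rho<1$, every $\rho$-sum satisfies $\mathbb P(W\ge0)\ge\frac12\min\{\rho,1-\rho\}$.*

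*Proof.* Let $X$ be centred with values $\beta>0>-\gamma$, and put $\ell=\beta+\gamma$. Define
$$\mathbb P_\theta(X=\beta)=u(\theta)=\frac{1-e^{-\gamma\theta}}{1-e^{-\ell\theta}},$$
extended continuously at $0$. Thus $\mathbb P_0$ is the original law. For either value $v$ of $X$,
$$\mathbb P_\theta(X=v)=e^{\theta v/2}\,\frac{\sinh((\ell-|v|)\theta/2)}{\sinh(\ell\theta/2)}.$$
The last factor is even and decreases with $|\theta|$. Also
$$u'(\theta)=\frac{\ell\,(M(\theta)-1)}{4\sinh^2(\ell\theta/2)},\qquad M(\theta)=\mathbb Ee^{\theta X}.$$

We claim that for $\beta\ge\gamma$ and $\theta>0$,
$$\max\Big\{1,\frac\gamma\beta e^{(\beta-\gamma)\theta}\Big\}\le\frac{u'(\theta)}{u'(-\theta)}\le e^{(\beta-\gamma)\theta}.\tag{1}$$
The ratio is at least $1$ because the odd moments of $X$ are nonnegative. Next,
$$M(\theta)-1=\theta^2\int e^{\theta v}K(v)\,dv,\qquad e^{(\beta-\gamma)\theta}(M(-\theta)-1)=\theta^2\int e^{\theta v}\tilde K(v)\,dv.$$
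Here $K$ and $\tilde K$ are the tent functions with base $[-\gamma,\beta]$ and height $\beta\gamma/\ell$, with peaks at $0$ and $\beta-\gamma$ respectively. We have $K\ge(\gamma/\beta)\tilde K$. Moreover, $\tilde K-K$ has integral zero and is first nonpositive, then nonnegative. This proves (1). Interchanging $\beta$ and $\gamma$ inverts the ratio $u'(\theta)/u'(-\theta)$.

Deform all the nonzero summands $X_i$ in this way, independently, and put $F(\theta)=\mathbb P_\theta(\sum X_i\ge-x)$, with $x=\rho c$ in (ii). We may assume that the event is not certain, so $F(-\infty)=0$ and $F(\infty)=1$. For any $\lambda$,
$$F(0)-\lambda=\int_0^\infty\big[(1-\lambda)F'(-\theta)-\lambda F'(\theta)\big]\,d\theta.\tag{2}$$
By the product rule (the Margulis–Russo formula), $F'$ is a finite sum of terms
$$T(\theta)=e^{\theta s/2}D(\theta)u_i'(\theta).$$
There is one term for each index $i$ and each configuration of the other variables at which $i$ is pivotal. Here $s<\gamma_i-x$ is the sum of the other variables, and $D$ is positive, even and nonincreasing in $|\theta|$. We show that each term contributes nonnegatively to (2).

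For (i), take $\lambda=1/2$. By (1), for $\theta>0$,
$$T(\theta)/T(-\theta)\le e^{\theta(\max\{\beta_i,\gamma_i\}-x)}\le1.$$

For (ii), take $\lambda=\rho$. If the $i$th coefficient is negative, then $s<\gamma_i-\beta_i$, and (1) gives $T(\theta)/T(-\theta)\le\gamma_i/\beta_i=(1-\rho)/\rho$.

If the coefficient is positive, then $s<0$, and the integrand is at least
$$D(\theta)\big[(1-\rho)u_i'(-\theta)-\rho u_i'(\theta)\big].$$
Since $D$ is nonincreasing, it suffices that the bracket has nonnegative integral over each interval $[0,t]$. Scaling so that $\ell_i=1$, this integral is
$$\rho-(1-\rho)u_i(-t)-\rho u_i(t)=\frac{\rho(e^{(1-\rho)t}-1)-(1-\rho)(e^{\rho t}-1)}{e^t-1}.$$
It is nonnegative because $(e^{yt}-1)/y$ increases with $y$.

For (iii), a $\rho$-sum is also a $(1-\rho)$-sum, so assume $\rho\le1/2$. Choose a coefficient of largest absolute value $c>0$. If it is positive, its summand equals $(1-\rho)c$ with probability $\rho$, and we apply (i) to the rest. If it is negative, its summand equals $\rho c$ with probability at least $1/2$, and we apply (ii). ∎

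### 2.2 Disjoint samples

For a $p$-sum $W$, write
$$g(x)=\mathbb P(W+x\ge0),\qquad H(x)=1-g(x).$$
Call a pair $(\xi,\xi')$ *exclusive* if it equals $(1,0),(0,1),(0,0)$ with probabilities $p,p,q-p$. Independent exclusive pairs define two exchangeable copies $W,W'$.

Given the variables of $W$, we have $W'=-rW+V$, where $V$ is an $r$-sum with $\|V\|\le\|W\|$. Conditional expectation multiplies the degree-$j$ Fourier characters by $(-r)^j$. Hence, if the event $E$ depends on $W$ and $E'$ depends on $W'$, then
$$|\operatorname{Cov}(1_E,1_{E'})|\le r\sqrt{\operatorname{Var}1_E\,\operatorname{Var}1_{E'}}.\tag{3}$$

**Lemma 4.** *Suppose $\|W\|\le c$, $y\ge z$ and $t+rz\ge(1-r)c$. Let $J=\mathbb P(W<-t,\ W'\ge-y)$. Then $J\le\frac12(g(y)+g(z))$. Furthermore:*

(i) *if $y+rt\ge(1-r)c$, then $H(t)\le g(y)+g(z)$;*

(ii) *if $y+rt\ge rc$, then $rH(t)\le J$.*

*Proof.* Given a configuration with $W'<-z$, Lemma 3(i) shows that $W\ge-t$ with probability at least $1/2$. Thus $J\le\frac12(g(y)-g(z))+g(z)$.

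Given a configuration with $W<-t$, we have $W'\ge-y$ whenever $V\ge-y-rt$. By Lemma 3, this has probability at least $1/2$ in (i), and at least $r$ in (ii). ∎

### 2.3 Bounded substitutes for the identity $\mathbb EW=0$

Define nondecreasing functions
$$F_1(w)=\begin{cases}-1,&w\le-1,\\ w+w(1+w)/30,&-1\le w\le0,\\ \min\{1.14w,\ \tfrac58(1+w),\ 2.1\},&w\ge0,\end{cases}$$
$$F_2(w)=\begin{cases}-1.2,&w\le-1.8,\\ \max\{w,-1\},&-1.8<w\le0,\\ \min\{1.09w,\ 2.41\},&w\ge0.\end{cases}$$

**Lemma 5.** *Let $W$ be a $p$-sum. If $\|W\|\le1$, or if $\|W\|\le1.1$ and $p\ge0.29$, then $\mathbb EF_1(W)\ge0$ and $\mathbb EF_2(W)\ge0$.*

*Proof.* Let $c=1$ or $c=1.1$, according to the hypothesis. For $0\le y\le8c/7$ write
$$\varphi(y)=\mathbb Ee^{iy(\xi-p)}=e^{-L(y)-i\vartheta(y)},\qquad L(0)=\vartheta(0)=0.$$
Then $|\varphi|^2=1-2pq(1-\cos y)$, and
$$L\ge pq(1-\cos y),\qquad L'=\frac{pq\sin y}{|\varphi|^2},\qquad\vartheta'=\frac{pq(q-p)(1-\cos y)}{|\varphi|^2}.$$
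Consequently $5c\vartheta'\le(yL)'$ provided that
$$5c(q-p)\le|\varphi(y)|^2+y\cot(y/2).$$
The right side decreases with $y$. At $y=8c/7$ it exceeds $0.739+1.777>2.5$ for $c=1$, and $0.69+1.72>2.31$ for $c=1.1$. So the condition holds, and $0\le\vartheta(y)\le yL(y)/(5c)$.

Multiplying characteristic functions, for $0<t\le8/7$ we obtain $\mathbb Ee^{itW}=e^{-\Lambda+i\Theta}$ with $|\Theta|\le t\Lambda/5$. Therefore
$$|\mathbb E\sin tW|\le\tfrac t5\Lambda e^{-\Lambda}\le\tfrac t5(1-e^{-\Lambda})\le\tfrac t5\,\mathbb E(1-\cos tW).$$
Divide by $t$ and average over $0<t<\tau$, where $\tau\le8/7$. This gives $\mathbb Eh(W)\ge0$ for
$$h(w)=\frac{\operatorname{Si}(\tau w)}\tau+\frac{1-\operatorname{sinc}(\tau w)}5,$$
where $\operatorname{sinc}x=(\sin x)/x$ and $\operatorname{Si}x=\int_0^x\operatorname{sinc}$.

Take $\tau=8/7$ for $F_1$ and $\tau=14/15$ for $F_2$. Then $\alpha=-h(-1)$ equals $0.8894\ldots$ and $0.9250\ldots$ respectively. It remains to check that $h/\alpha\le F_j$. We use the standard bounds
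$$\operatorname{sinc}\ge-0.218,\qquad|\operatorname{sinc}'|\le\tfrac12,\qquad|\operatorname{sinc}''|\le\tfrac13,\qquad\operatorname{Si}\le1.852,$$
together with $\operatorname{Si}\ge1.418$ on $[2,\infty)$ and $\operatorname{sinc}'\le-0.3$ on $[1,\pi]$.

*Negative arguments.* On $(0,1]$, the function $\operatorname{Si}(\tau y)/(\tau y)$ decreases. By the Taylor series of sinc, the derivative of $-h(-y)/y$ is therefore at most $-\frac{\tau^2}5(\frac16-\frac{\tau^2}{40})$. This is negative, and is less than $-1/30$ for $\tau=8/7$. The bounds on $[-1,0]$ follow.

On $[-2/\tau,0]$ we have $h'\ge\operatorname{sinc}2-\tau/10>0$. For $w\le-2/\tau$ we have $h(w)\le-1.418/\tau+0.244$. This is below $-\alpha$, and below $-1.2$ when $\tau=14/15$. For that value of $\tau$ we also have $h(-1.8)<-1.4$. This covers all $w\le0$.

*Positive arguments.* On $[0,1]$, Taylor's formula gives
$$h(w)\le w+\tau^2(w^2/30-w^3/19)\le(1+19\tau^2/3600)\,w.$$
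The last bound persists for $w\ge1$, where $h'\le\operatorname{sinc}\tau+\tau/10<1$. Dividing by $\alpha$ gives the slopes $1.14$ and $1.09$. The bound $h\le1.852/\tau+0.244$ gives the constants $2.1$ and $2.41$.

Finally, let $\tau=8/7$. The bound $\frac58(1+w)$ follows from the other two outside $[1.2,2.4]$. On that interval $h$ is concave, with $h(7/4)=1.5138\ldots$ and $h'(7/4)=0.5541\ldots$. Its tangent gives $h(w)\le0.555(1+w)\le\frac58\alpha(1+w)$. ∎

## 3. Proof of Theorem 2

Write $\mu=\mathbb P(Z\ge0)$. We prove $\mu\ge\mu_*$ by induction on the number of nonzero coefficients, and obtain the stability statement from the same cases. Say that $Z$ *has slack* if $\mu-\mu_*$ is at least an absolute positive constant. If $Z$ has slack, both assertions hold for it.

Sums with at most one nonzero coefficient are immediate. Otherwise, order the coefficients by decreasing absolute value, padding with zeros. In each case $W$ denotes the sum of the terms not singled out, and $g,H$ refer to $W$. We use two devices.

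**Merging.** The law of two independent Bernoulli$(p)$ variables is a mixture of an identical pair, with weight $p$, and an exclusive pair, with weight $q$. Making two variables with nonzero coefficients identical gives a shorter $p$-sum. By induction,
$$\mu\ge p\mu_*+q\nu,\tag{4}$$
where $\nu$ is the probability that $Z\ge0$ when those two variables are made exclusive. So $\nu\ge p$ implies $\mu\ge\mu_*$, and $\mu<\mu_*+\eta$ implies $\nu<p+2\eta$.

**The step test.** Let $U$ be independent of $W$, with values $u_1\le\dots\le u_l$ of probabilities $\pi_1,\dots,\pi_l$. Put $L_j=\sum_{i<j}\pi_i$. Let $Q$ be nondecreasing with $\mathbb EQ(W)\ge p$. Suppose that
$$(1+\eta_0)Q(u_j-\mathbb EU)\le L_j\ \text{ for all }j,\qquad(1+\eta_0)\sup Q\le1.$$
Then $\mathbb P(U-\mathbb EU\le w)\ge(1+\eta_0)Q(w)$ for every $w$. Hence
$$\mathbb P(W\ge U-\mathbb EU)\ge(1+\eta_0)p.$$
In each application we check that $Q(u_1-\mathbb EU)\le0$. We check the other conditions with $\eta_0=0$ and strict inequality, using bounds continuous in $p$. Compactness then gives an absolute $\eta_0>0$.

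### Case A: the first two coefficients have opposite signs

Call them $a$ and $-b$, with $a,b>0$ in either order, so $\|W\|\le\min\{a,b\}$. Apply (4) to this pair. Then
$$\nu=pg(t)+(q-p)g(y)+pg(z),\qquad y=p(b-a),\quad t=y+a,\quad z=y-b.$$
Here $y+rt=rb$ and $t+rz=(1-r)a$. Lemma 4(ii) gives $rH(t)\le J\le\frac12(g(y)+g(z))$. Therefore
$$\nu-p\ge\tfrac\delta2\,(g(y)-g(z))\ge0.\tag{5}$$

For stability, Lemma 3(i) gives $H(t)\le1/2$. From (3) and $rH(t)\le g(y)$ we obtain
$$rH(t)\le J\le g(y)\Big(H(t)+\sqrt{r(1-H(t))}\Big)\le0.99\,g(y).$$
Thus $\nu-p\ge0.01q\,g(y)-p(g(y)-g(z))$. Together with (5), this gives $g(y)=O(\nu-p)$.

If $\nu-p$ is small, Lemma 3(iii) forces $y<0$, so $a>b$. Given a configuration with $W<-q(a-b)$, Lemma 3(iii) shows that $W'\ge-y$ with probability at least $r/2$. Hence $H(q(a-b))\le2g(y)/r$. The left side bounds the probability that $Z<0$ given that the variable with coefficient $a$ equals $1$. So (a) holds when $\eta$ is small.

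### Case B: the first two coefficients are positive

Call them $a\ge b$, and let the third be $\pm c$ with $c\ge0$.

**B1. Suppose $b+c\le a$ or $c\le(1-r)(a+b)/2$.** Apply (4) to the first two variables. Now $\|W\|\le c$ and
$$\nu=pg(t)+pg(y)+(q-p)g(z),\qquad z=-p(a+b),\quad t=z+a,\quad y=z+b.$$

If $b+c\le a$, then $y+rt=(1-r)b$ and $t+rz=(1-r)a-rb$ are both at least $(1-r)c$. Lemma 4(i) gives $g(t)+g(y)+g(z)\ge1$.

Otherwise $b>a/2$, so $y>0$, and our hypothesis gives $(t+y)/2\ge qc$. Apply Lemma 3(i), with $x=(t+y)/2$, to $W$ plus an independent symmetric variable $\pm(t-y)/2$. This gives $g(t)+g(y)\ge1$.

In both situations $\nu\ge p+\delta g(z)$.

For stability, suppose $\nu<p+2\eta$ with $\eta\le\varepsilon/16$. Then $g(z)<2\eta/\delta$ and $g(t)+g(y)<1+8\eta$. If $H(t)\le\varepsilon$, then (a) holds for the first variable.

Otherwise $H(y)\ge H(t)>\varepsilon$, so $g(t)\le\frac32H(y)$ and $g(y)\le\frac32H(t)$. By (3),
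$$\mathbb P(W<-t,\ W'<-y)\ge(1-\tfrac32r)H(t)H(y)\ge\varepsilon^2/4.$$
Form a third copy $W''$ by selecting each index used by neither $W$ nor $W'$ with probability $\rho=p/(q-p)\in[0.5,0.9]$. Conditionally, $W''$ is a $\rho$-sum plus $-\rho(W+W')$. On the event above, this shift exceeds $\rho(t+y)=-z$. Lemma 3(iii) now gives $g(z)\ge\varepsilon^2/80$, which is impossible for small $\eta$.

For the rest of Case B assume
$$b+c>a,\qquad c>(1-r)(a+b)/2.\tag{6}$$

**B2. The third coefficient is $-c$.** Apply (4) to the first and third variables. Put
$$U=-a\xi_1-b\xi_2+c\xi_3,\qquad e=b-c,\qquad Y=a-re,$$
with $(\xi_1,\xi_3)$ exclusive. Then $c\le Y\le a$ and $-\mathbb EU=p(a+e)=pY+re$. By Lemma 5, the function $Q(w)=p+pF_1(w/Y)$ has $\mathbb EQ(W)\ge p$. Also $\sup Q=3.1p<1$.

The bounds below use $b+c>a$, $b>a/2$, $e<ra$ and $re+c\le Y$. These follow from (6) and $r<1/2$.

| $u_j$ | $\pi_j$ | $L_j$ | $(u_j-\mathbb EU)/Y$ is at most | bound on $Q$ |
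|---|---|---|---|---|
| $-a-b$ | $p^2$ | $0$ | $-1$ | $0$ |
| $-a$ | $pq$ | $p^2$ | $-q$ | $<p^2$ |
| $-b$ | $p(q-p)$ | $p$ | $-(q-p)/2$ | $<p$ |
| $-e$ | $p^2$ | $p+p(q-p)$ | $p$ | $p+1.14p^2$ |
| $0$ | $q(q-p)$ | $p+pq$ | $pq/(q-p)$ | $p+1.14p^2q/(q-p)$ |
| $c$ | $pq$ | $1-pq$ | $1+p$ | $p+\frac58p(2+p)$ |

In the fourth and fifth rows, $Q<L_j$ because $1.14p<q-p$. In the last row it holds because $3.25p-0.375p^2<1$. The step test and (4) give slack.

**B3. The third coefficient is $c$.** Normalize $a+b+c=3$. By (6),
$$a<\tfrac32,\qquad\tfrac34<b<\tfrac54,\qquad c>\frac{3(1-2p)}{3-4p}>\frac1{6p}.$$
Let $(x_1,x_2,x_3)=(a-3p,\ b-3p,\ c-3p)$. Apply the induction hypothesis to
$$W+(a-b)(\xi_1-p)+(c-b)(\xi_3-p).$$
Since $-p(a+c-2b)\le x_2$, it gives $pg(x_1)+q^2g(x_2)+pq\,g(x_3)\ge\mu_*$. As $p\le1/3$ and $pq\ge1/6$, we get
$$\tfrac13g(x_1)+\tfrac12g(x_2)+\tfrac16g(x_3)\ge\mu_*.\tag{7}$$

Put $s=3p^2q$, $\lambda=r(1+0.27p)\in[\frac13,1]$, and $\langle u\rangle=\min\{1,\max\{0,u\}\}$. Condition on $W=w$, and group the outcomes of the first three variables by their number of ones.

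Outcomes with two ones contribute at least $s\langle w+1+\delta\rangle$ to the probability that $Z\ge0$. This is because $c-1\le0$, $b-1\le\frac13$ and $a-1\le\frac23$.

Outcomes with a single one have weights $3pq^2(\frac13,\frac13,\frac13)$. Split these using
$$(\tfrac13,\tfrac13,\tfrac13)=(1-\lambda)(\tfrac13,\tfrac12,\tfrac16)+\big(\tfrac\lambda3,\tfrac\lambda2-\tfrac16,\tfrac{1+\lambda}6\big).$$
We bound the expected contribution of the first part by (7). The second part contributes at least $3pq^2\lambda\langle w+\delta\rangle$, because $1-a\le0$, $1-b\le\frac13$ and $(1+\lambda)/6\le\lambda c$. The last inequality follows from $\lambda\ge r$ and $c>1/(6p)$.

Hence $\mu\ge3pq^2(1-\lambda)\mu_*+\mathbb E\psi(W)$, where
$$\psi(w)=p^3\,1_{w\ge-2-\delta}+s\langle w+1+\delta\rangle+s(1+0.27p)\langle w+\delta\rangle+q^3\,1_{w\ge3p}.$$
With $Y=1+\delta\ge\|W\|$, we claim that
$$\psi(w)\ge p^3+sY\big(1+F_2(w/Y)\big).$$

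- If $w<-2-\delta$, then $w/Y\le-1.8$, and the right side is $p^3-0.2sY<0$.
- If $-2-\delta\le w\le0$, then $\psi(w)\ge p^3+s\max\{w+Y,0\}$, which suffices.
- If $0\le w<3p$, it suffices that $0.09w\le0.27p(w+\delta)$. This is equivalent to $w\le3p$.
- If $w\ge3p$, it suffices that $q^2/(3p^2)+10.5p\ge4.82$. The left side decreases on our range of $p$ and exceeds $4.87$ at $p=0.318$.

Lemma 5 gives $\mathbb E\psi(W)\ge p^3+sY$. Since $\mu_*\le p$,
$$\mu-\mu_*\ge p^3+sY+3p^2q^2(1-\lambda)-p=pq\big[(1-3p)(5p-1)-0.81p^3\big].$$
The bracket is concave and exceeds $0.001$ at both ends of the range. So $Z$ has slack.

### Case C: the first two coefficients are negative

Call them $-a,-b$ with $a\ge b$, and let the third be $\pm c$.

Suppose $b\le ra$. The first summand equals $pa\ge qb$ with probability $q$. Lemma 3(i) gives $\mu\ge q/2=p+\delta/2$. So assume from now on that $b>ra$, that is, $b>p(a+b)$.

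**C1. Suppose $c\le(a+b)/8$.** Normalize $a+b=2$, so $\|W\|\le1/4$. Put $t=2p$ and $\sigma^2=\operatorname{Var}W$. Then
$$\mu\ge q^2g(t)+pq\,g(t-b)+pq\,g(t-a).$$
For $\sigma>0$, the Berry–Esseen error for $W$ is at most $\Delta(\sigma)=0.14(p^2+q^2)/\sigma$.

- If $\sigma\le0.43$, Cantelli's inequality gives $\mu\ge4p^2q^2/(4p^2+0.43^2)$. This exceeds $p$, because $4p(q^2-p)>0.187$.
- If $0.43<\sigma\le0.55$, then $g(t)-p/q^2\ge\Phi(2p/0.55)-\Delta(0.43)-p/q^2$. The right side decreases with $p$ and exceeds $0.007$ at $p=0.318$.
- If $\sigma>0.55$, use $t-b\ge-t$ and $t-a\ge-t(q-p)/p$. The function $\Phi-\frac12$ is odd and concave on $[0,\infty)$, and $q^2=pq+q(q-p)$. So the Gaussian approximation to our lower bound for $\mu$ is at least $(1-p^2)/2$. Thus $\mu-p\ge(1-p^2)(\frac12-\Delta(0.55))-p$. The right side decreases with $p$ and exceeds $0.001$ at $p=0.318$.

In each case $Z$ has slack.

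**C2. The third coefficient is $+c$, with $c>(a+b)/8$.** Normalize $a+b-c=1$. Then
$$\tfrac17<c\le b\le a\le1,\qquad b>p(1+c),\qquad a<q(1+c).$$
Apply (4) to the second and third variables, and put $U=a\xi_1+b\xi_2-c\xi_3$ with $(\xi_2,\xi_3)$ exclusive. Then $\mathbb EU=p$. The values $-c,\ 0,\ b,\ a-c,\ a,\ a+b$ have probabilities $pq,\ q(q-p),\ pq,\ p^2,\ p(q-p),\ p^2$.

Take $Y=\min\{1,p+c\}\ge c$ and $Q(w)=p+pF_1(w/Y)$. Note that $p/Y\le0.7$.

| $u_j$ | $L_j$ | $p(u_j-p)/Y$ is at most | bound on $Q$ |
|---|---|---|---|
| $-c$ | $0$ | $-p$ | $0$ |
| $0$ | $pq$ | $-p^2$ | $<pq$ |
| $\min\{b,a-c\}$ | $q^2$ | $0.7(\frac12-p)$ | $0.464$ |
| $b$, if $b\ge a-c$ | $p+q(q-p)$ | $\max\{pq,\frac{q-p}2\}$ | $p+1.14\max\{pq,\frac{q-p}2\}$ |
| $a-c$, if $a-c>b$ | $q$ | $0.7(q-p)$ | $p+0.8(q-p)$ |
| $a$ | $q+p^2$ | $q-p$ | $p+\frac58q$ |
| $a+b$ | $1-p^2$ | $p+0.7(q-p)$ | $0.875$ |

To check the third column, first use $a-c=1-b<q$. When $Y=1$, also use $b\le a\le1$ and $pq\le0.7(q-p)$. When $Y=p+c$, use
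$$b-p\le\frac{Y+\delta}2,\qquad a-p\le qY+(q-p-pq),\qquad a+b-p=Y+q-p.$$
Every row after the first has $Q<L_j$, and $\sup Q<1$. The step test and (4) give slack.

The only property of $W$ used here is that Lemma 5 applies to $W/Y$. Before normalization, $Y=\min\{a+b-c,\ p(a+b)+qc\}$.

In the remaining cases the third coefficient is $-c$, with $c>(a+b)/8$. Normalize $a+b+c=1$. Then
$$\tfrac19<c\le\tfrac13,\qquad\tfrac15<b<\tfrac49,\qquad a<\tfrac89q.$$

**C3. Suppose $p+c\le0.633$.** Put $U=a\xi_1+b\xi_2+c\xi_3$, $m=\max\{p,c\}$ and $Q(w)=p+mF_1(w/m)$. Lemma 5 gives $\mathbb EQ(W)\ge p$. Also $\sup Q<1$, since $3.1p<1$ and $p+2.1c\le0.633+1.1/3<1$.

For $0\le u\le p$ we have $Q(u-p)\le u$. For $u\ge p$ we have
$$Q(u-p)\le\min\{1.14u-0.14p,\ \ 0.328+\tfrac58u\}.$$
In particular $Q(-p)\le0$.

The value $u_j=c$ has $L_j=q^3>0.317$. If $c\le p$, then $Q(c-p)\le c\le0.3165$. If $c>p$, we need $1.14c-0.14p<q^3$.

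- For $p\le0.3$, this follows from $1.14c\le0.38$ and $q^3+0.14p\ge0.385$.
- For $p\ge0.3$, it follows from $1.14(p+c)<0.722$ and $q^3+1.28p>0.724$.

The remaining values are as follows.

| $u_j$ | upper bound on $u_j$ | $L_j$ | bound on $Q$ |
|---|---|---|---|
| $b$ | $4/9$ | $q^2$ | $0.507-0.14p$ |
| $\min\{a,b+c\}$ | $1/2$ | $q^2(1+p)>0.61$ | $0.57$ |
| $b+c$, if $b+c\ge a$ | $2/3$ | $q^2(1+2p)>0.76$ | $0.725$ |
| $a$, if $a>b+c$ | $8q/9$ | $q$ | $q-0.02$ |
| $a+c$ | $4/5$ | $1-p^2-p^2q>0.829$ | $0.828$ |
| $a+b$ | $8/9$ | $1-p^2>0.898$ | $0.884$ |
| $1$ | $1$ | $1-p^3>0.967$ | $0.953$ |

For the first row use $q^2+0.14p>0.509$. The step test gives slack.

It remains to treat $p+c>0.633$. Here $p>0.299$, $c>0.315$ and $a\le1-2c<0.37$. Let the fourth coefficient be $\pm d$, with $d\ge0$.

**C4. Suppose $d\le0.16$.** Let $W$ omit the first three terms, and put $t=p$, $y=p-a$, $z=p-a-b$.

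For $p\ge0.299$, the function $p+0.58(1-r)$ decreases and is below $0.632$. Hence $c>0.58(1-r)$. It follows that $y+rt=r-a\ge2c-(1-r)$ and $t+rz=rc$ are both at least $0.16(1-r)$. By Lemma 4(i) and $g(y)\ge g(z)$,
$$\begin{aligned}\mu&\ge q^3g(t)+3pq\big(qg(y)+pg(z)\big)\\&\ge q^3(1-H(t))+\tfrac32pq\,H(t)\ \ge\ \mu_*+\tfrac12p\delta H(t).\end{aligned}$$
Since $H(t)=\mathbb P(Z<0\mid\xi_1=\xi_2=\xi_3=0)$, this gives the inequality, and gives (b) when $\eta$ is small.

**C5. The fourth coefficient is $+d$, with $d>0.16$.** Apply C2 to the coefficients $-a,-b,d$, leaving $-c$ in $W$. Its scale is $Y=\min\{a+b-d,\ p(a+b)+qd\}>0.311$. Thus $\|W\|=c\le1.1Y$, and Lemma 5 applies because $p>0.29$. So $Z$ has slack.

**C6. The fourth coefficient is $-d$, with $d>0.16$.** Divide $Z$ by $1+d$, and write the result as $p-U+W$, where
$$U=(a\xi_1+b\xi_2+c\xi_3+d\xi_4)/(1+d).$$
Then $\|W\|\le1/4\le p$.

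The smallest weight of $U$ is at most $1/4$. Three weights are below $p$, and all are below $0.32$. At least three of the six pair sums are at most $1/2$. All pair sums are below $0.6$, and all triple sums are below $0.87$. Put
$$R(u)=0.86\,p\big(1+F_1((u-p)/p)\big)+0.14\cdot1_{u\ge p}.$$
Then $R(u)=0$ for $u<0$, and we have the following bounds.

| range of $u$ | $\mathbb P(U\le u)$ is at least | $R(u)$ is at most |
|---|---|---|
| $[0,1/4)$ | $q^4>0.216$ | $0.215$ |
| $[1/4,p)$ | $q^3>0.317$ | $0.274$ |
| $[p,0.32)$ | $q^4+3pq^3>0.518$ | $0.42$ |
| $[0.32,0.5)$ | $q^4+4pq^3>0.619$ | $0.595$ |
| $[0.5,0.6)$ | $q^4+4pq^3+3p^2q^2>0.76$ | $0.693$ |
| $[0.6,0.87)$ | $1-4p^3q-p^4>0.902$ | $0.882$ |
| $[0.87,1)$ | $1-p^4>0.989$ | $0.952$ |
| $[1,\infty)$ | $1$ | $0.988$ |

Hence $\mu\ge1.004\,\mathbb ER(p+W)$. By Lemma 5 and induction, $\mathbb ER(p+W)\ge0.86p+0.14\mu_*\ge\mu_*$. So $Z$ has slack. This completes the proof of Theorem 2. ∎

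## 4. From independent variables to $k$-sets

Write $x(S)=\sum_{i\in S}x_i$. The next lemma combines Hájek's coupling [12], used for this problem in [7], with the critical-index argument for threshold functions [13].

**Lemma 6.** *For every $\varepsilon>0$ the following holds for all large $n$. Let $p=k/n\in[1/4,1/2]$ and $\sum x_i=0$. There are a real number $m$ and a coupling of a uniform $k$-set $S$ with a $p$-random set $B$ such that, for $Z=\sum(x_i-m)(1_{i\in B}-p)$,*
$$\mathbb P\big(1_{x(S)\ge0}\ne1_{Z\ge0}\big)\le\varepsilon,\qquad\mathbb P(i\in S\triangle B)\le\varepsilon\ \text{ for each }i.$$

*Proof.* Let $S$ and $B$ be initial segments of one random permutation, with $|B|$ an independent binomial variable. Given its size, $D=S\triangle B$ is uniform, and $\mathbb E|D|\le\sqrt n/2$. This proves the second assertion.

For every $m$ we have $|Z-x(S)|=|\sum_{i\in D}(x_i-m)|$. The two indicators can differ only if $|Z|$ is at most this quantity.

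Let $v$ be a median of the $x_i$. Order the indices so that $b_i=|x_i-v|$ is nonincreasing, and put $T_j^2=\sum_{i>j}b_i^2$. Fix a small $\zeta>0$. Choose integers $G,L$ with $(1-\zeta^2)^{G/2}\le\zeta^2/5$ and $(3/4)^L\le\zeta$, and let $K=GL$. With probability $1-o(1)$, $D$ avoids the first $K$ indices.

*First suppose $b_{j+1}\le\zeta T_j$ for some $0\le j\le K$.* Let $m$ be the mean of $x_{j+1},\dots,x_n$, and let $s^2=\sum_{i>j}(x_i-m)^2$. If $s=0$, then $Z=x(S)$ with probability $1-o(1)$.

Otherwise, at least $n/4$ of these entries lie weakly on the opposite side of $v$ from $m$. So $n(m-v)^2\le4s^2$ and $T_j^2\le5s^2$. Hence $|x_i-m|\le2b_{j+1}\le5\zeta s$ for $i>j$. Berry–Esseen, conditional on the first $j$ variables, gives $\mathbb P(|Z|\le\zeta s)=O(\zeta)$. On the other hand,
$$\mathbb E\Big(\sum_{i\in D,\,i>j}(x_i-m)\Big)^2\le s^2\,\mathbb E|D|/n=o(s^2).$$

*Now suppose there is no such $j$.* Then $\zeta T_j<b_{j+1}\le T_j$ and $T_{j+1}^2\le(1-\zeta^2)T_j^2$ for $0\le j\le K$. In the sequence
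$$b_1,\ b_{G+1},\ \dots,\ b_{(L-1)G+1},\ T_K,$$
each term is therefore less than $\zeta/5$ times the previous one. Take $m=v$. The subset sums of the $L$ corresponding coefficients are more than $2T_K/\zeta$ apart. So $\mathbb P(|Z|\le T_K/\zeta)\le(3/4)^L\le\zeta$. By Cauchy–Schwarz, $\mathbb E\sum_{i\in D,\,i>K}b_i\le T_K/2$.

In both cases, Markov's inequality shows that the indicators differ with probability $O(\zeta)+o(1)$, uniformly in $x$. ∎

Lemmas 6 and 3(iii) give the following, uniformly as $N\to\infty$.

**Corollary 7.** *If $\rho=l/N\in[1/4,1/2]$, then among any $N$ real numbers, a proportion at least $\rho/2-o(1)$ of the $l$-sums are at least the average $l$-sum.*

From now on $k$ is large, $3.145k\le n\le4k$, $p=k/n$ and $r=k/(n-k)$. Near the extremal configurations we count disjoint pairs by a spectral estimate, as in [5, 6, 7].

**Lemma 8.** *There is an absolute $\beta_0\in(0,1/24)$ with the following property. Let $N\in\{n-1,n-3\}$ and $\{j,l\}=\{k-1,k\}$. Let $\mathcal A\subseteq\binom{[N]}j$ and $\mathcal B\subseteq\binom{[N]}l$ have densities $\beta\in(0,\beta_0]$ and $\gamma$. Suppose that for each $A\in\mathcal A$, a proportion at least $r/2-0.001$ of the $l$-sets disjoint from $A$ lie in $\mathcal B$. Then $\gamma>\beta$.*

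*Proof.* Represent the two families by functions $u,v$ on the $k$-sets. For the $k$-uniform family use its indicator. For the $(k-1)$-uniform family, average its indicator over one-point deletions. Then $u,v$ take values in $[0,1]$ and have means $\beta,\gamma$.

Let $P$ be the operator averaging over disjoint $k$-sets. The hypothesis gives
$$\langle u,Pv\rangle\ge(r/2-0.001)\beta.$$
The eigenvalue of $P$ on the $i$th Johnson eigenspace is $(-1)^i\binom ki/\binom{N-k}i$ [14]. For $i\ge2$ its modulus is at most $r^2+o(1)$.

The component of $u$ in the first eigenspace has the form $u_1(S)=y(S)$ with $\sum y_i=0$. Thus $\mathbb Eu_1^2=\frac{k(N-k)}{N(N-1)}\sum y_i^2$. By Hoeffding's theorem [15], the expectation of a convex function of a sample sum does not decrease on passing to sampling with replacement. This gives $\mathbb Eu_1^4\le2(\sum y_i^2)^2$. So
$$\|u_1\|_2^2=\langle u,u_1\rangle\le\|u\|_{4/3}\|u_1\|_4=O(\beta^{3/4})\,\|u_1\|_2.$$
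If $\gamma\le\beta$, it follows that
$$\langle u,Pv\rangle\le\beta\big(\beta+O(\beta^{1/4})+r^2+o(1)\big).$$
Since $r/2-r^2>0.015$, this is impossible for small $\beta_0$ and large $k$. ∎

**Proof of Theorem 1.** The sequence $(n-1,-1,\dots,-1)$ and the example in Section 1 give the upper bound. By [5, 7], it remains to treat $3.145k\le n\le4k$.

Subtracting the mean from the numbers can only shrink the family $\mathcal G$ of nonnegative $k$-sets. So it suffices to assume $\sum x_i=0$ and
$$|\mathcal G|\le\min\left\{\binom{n-1}{k-1},\binom{n-3}k\right\}=(\mu_*+o(1))\binom nk,\tag{8}$$
and to show that $\mathcal G$ is one of the two stated families.

Apply Theorem 2, with $\varepsilon=\beta_0/2$, to the $p$-sum from Lemma 6, and transfer the conclusion back through the coupling. For large $k$, one of two cases occurs.

*Case (a): a proportion at most $\beta_0$ of the $k$-sets containing some element $i$ are negative.*

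Let $\mathcal A$ consist of these negative sets with $i$ deleted. Let $\mathcal B$ consist of the nonnegative $k$-sets avoiding $i$. The complement of a negative set has positive total, so Corollary 7 verifies the hypothesis of Lemma 8.

If $\mathcal A\ne\emptyset$, that lemma gives $|\mathcal B|>|\mathcal A|$, contradicting (8). So $\mathcal G$ contains the star at $i$, and equals it by (8).

*Case (b): $p>0.299$, and a proportion at most $\beta_0$ of the $k$-sets avoiding some triple $I$ are negative.*

Let $\mathcal A$ be the family of these negative sets. Write the entries indexed by $I$ as $-a,-b,-c$, with $a\ge b\ge c$. The other entries have total $s=a+b+c$. Put $\rho=(k-1)/(n-3)<1/3$, and note that
$$\binom{n-3}k<3\binom{n-3}{k-1}.$$

Suppose $c\le\rho s$. By Corollary 7, at least $1/8$ of the $(k-1)$-sets avoiding $I$ have sum at least $c$. Each extends to a nonnegative $k$-set meeting $I$. As $\beta_0<1/24$, these sets outnumber $\mathcal A$, contradicting (8).

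Thus $\rho s<c\le s/3$, so $s>0$. Since $1-2p<r-0.02$ for $p\ge0.299$, for large $k$ we have
$$a\le s-2c<(1-2\rho)s\le\frac{k-1}{n-3-k}\,s.$$
Let $\mathcal B$ consist of the $(k-1)$-sets avoiding $I$ with sum at least $a$. For $A\in\mathcal A$, the entries outside $A\cup I$ have total greater than $s$. Their average $(k-1)$-sum is therefore at least $a$.

If $\mathcal A\ne\emptyset$, Corollary 7 and Lemma 8 give $3|\mathcal B|>|\mathcal A|$. Each member of $\mathcal B$ extends to three nonnegative $k$-sets meeting $I$, and all these sets are distinct. This contradicts (8). Hence $\mathcal A=\emptyset$, and by (8), $\mathcal G$ consists exactly of the $k$-sets avoiding $I$. ∎
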